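\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title{A simple proof of the Ramsey goodness of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph $G$ is $H$-good if the Ramsey number $R(G,H)$ equals $(|G|-1)(\chi(H)-1)+\sigma(H)$, where $\sigma(H)$ is the least possible size of a class in a proper $\chi(H)$-coloring of $H$. Pokrovskiy and Sudakov showed that $R(C_{\geq n},K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1$ whenever $m_1\leq\dots\leq m_k$ and $n\geq 3m_k+5m_{k-1}$, and deduced that the path $P_n$ is $H$-good for $n\geq 4|H|$. We give a simpler, self-contained proof, in which P\'osa's lemma is replaced by the rule of always rotating at the last available pivot. The proof needs only $n\geq 2m_k+4m_{k-1}$. Hence $P_n$ is $H$-good for $n\geq 3|H|$, which also settles the $3$-chromatic case of a conjecture of Allen, Brightwell, and Skokan.
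\end{abstract}

\section{Introduction}
For graphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $N$ for which the edges of $K_N$ cannot be colored red and blue without creating a red $G$ or a blue $H$. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least possible size of a class in a proper $\chi(H)$-coloring of $H$. Burr~\cite{Bu} noted that every connected graph $G$ on at least $\sigma(H)$ vertices satisfies
\begin{equation}\label{Lower}
R(G,H)\geq (|G|-1)(\chi(H)-1)+\sigma(H).
\end{equation}
Indeed, take $\chi(H)-1$ sets of size $|G|-1$ and one set of size $\sigma(H)-1$, all disjoint, and color an edge red exactly when it lies inside one of them. The red components are too small to contain $G$. A blue $H$ would inherit a proper $\chi(H)$-coloring with a class of fewer than $\sigma(H)$ vertices, which is impossible. Following Burr and Erd\H{o}s~\cite{BE}, we call $G$ \emph{$H$-good} when (\ref{Lower}) is an equality.

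This note concerns the $n$-vertex path $P_n$. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} showed that $P_n$ is $H$-good once $n$ is large enough in terms of $|H|$. Allen, Brightwell, and Skokan proposed an explicit bound.

\begin{conjecture}[\cite{ABS}]\label{Conj}
The path $P_n$ is $H$-good whenever $n\geq \chi(H)|H|$.
\end{conjecture}

Pokrovskiy and Sudakov~\cite{PS} proved that $n\geq 4|H|$ is enough, which confirms the conjecture for $\chi(H)\geq 4$. They derived this from a result on long cycles. Define $R(C_{\geq n},H)$ like $R(G,H)$, with any cycle of length at least $n$ allowed in the role of $G$, and let $K_{m_1,\dots,m_k}$ be the complete multipartite graph with parts of sizes $m_1\leq\dots\leq m_k$. The main theorem of~\cite{PS} determines $R(C_{\geq n},K_{m_1,\dots,m_k})$ for $n\geq 3m_k+5m_{k-1}$. Later, Botler, Moreira, and de Souza~\cite{BMS} showed that $P_n$ is $K_{m_1,\dots,m_k}$-good for $n\geq(2+\varepsilon)(m_1+\dots+m_k)$, provided that $0<\varepsilon\leq 1$ and $\varepsilon m_i\geq 2m_{i-1}^2$ for all $i\geq2$. Cycles of length exactly $n$ were studied in~\cite{PS2,HHKL}, and Kuang and Wang~\cite{KW} recently proved that $C_n$ is $H$-good for $n\geq C|H|$. These results on $C_n$ have much longer proofs and require large constants.

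We give a simpler proof of the theorem of Pokrovskiy and Sudakov, which also works for a wider range of $n$. When $k=1$, we read $m_0$ as $0$.

\begin{theorem}\label{Main}
If $m_1\leq\dots\leq m_k$ are positive integers and $n\geq 2m_k+4m_{k-1}$, then
$$R(C_{\geq n},K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1.$$
\end{theorem}

Every graph $H$ is a spanning subgraph of some $K_{m_1,\dots,m_k}$ with $k=\chi(H)$ and $\sigma(H)=m_1\leq\dots\leq m_k$, and then $2m_k+4m_{k-1}\leq 3(m_k+m_{k-1})\leq 3|H|$. As a cycle of length at least $n$ contains $P_n$, Theorem~\ref{Main} and (\ref{Lower}) give the following.

\begin{corollary}\label{Paths}
The path $P_n$ is $H$-good whenever $n\geq 3|H|$.
\end{corollary}

Thus Conjecture~\ref{Conj} holds for $\chi(H)=3$ as well. Theorem~\ref{Main} also yields the above result of~\cite{BMS}, with its quadratic conditions relaxed to the single condition $\varepsilon m_k\geq 2m_{k-1}$.

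\section{Proof of the main theorem}
The proof in~\cite{PS} shows that all sets of size at least $m_1$ expand, and then deletes a maximum non-expanding set to make the smaller sets expand too. After that it applies, to three different sets, an extension of P\'osa's lemma~\cite{Pos} to ``connected'' sets of endpoints. We replace these steps by one greedy process, which needs no expansion hypothesis. It always rotates at the last available pivot. Earlier pivots then keep their successors, so there is no need to trace broken edges through sequences of rotations.

The other ingredients come from earlier work. Rotations are due to P\'osa~\cite{Pos}, and we close a cycle as Brandt, Broersma, Diestel, and Kriesell~\cite{BBDK} do. From~\cite{PS} we keep the induction on $k$, and the idea of setting aside a set with few neighbors and discarding the endpoints adjacent to it.

For a set $X$ of vertices, let $N(X)$ consist of the vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. Every path is ordered from a first vertex to a last vertex, at which it \emph{ends}. If $v$ is a vertex of a path $P$ other than the last, then $v^+$ denotes its successor on $P$. We call $v$ a \emph{pivot} of $P$ if the vertices after $v$ can be reordered so that we again have a path, now ending at $v^+$. We write $P^v$ for any such path. So $P^v$ has the same vertex set as $P$, and agrees with $P$ up to and including $v$. Two facts are immediate.
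\begin{enumerate}[(a)]
\item A vertex $v$ of $P$ adjacent to the last vertex is a pivot: reverse the part of $P$ after $v$.
\item If $u$ and $v$ are pivots of $P$ and $u$ comes before $v$, then $u$ is a pivot of $P^v$ with the same successor: $P^v$ agrees with $P$ as far as $u^+$, so $P^u$ is still a suitable reordering.
\end{enumerate}

\begin{lemma}\label{Key}
Let $n\geq 3$, let $G$ be a graph with no cycle of length at least $n$, and let $1\leq m<|G|$. Then there are sets $X,Y\subseteq V(G)$ with
$$|X|=m,\qquad |N(X)|\leq |Y|+4m,\qquad |N[Y]|\leq n-1.$$
\end{lemma}

\begin{proof}
We grow $X$ one vertex at a time, while maintaining a path $P$ and a set $A\subseteq X$ with $|N(A)|\leq 2|A|$. Call a vertex $v\in N(X)$ \emph{active} if it is a pivot of $P$ and $v^+\notin X$, and \emph{inactive} otherwise. After each round the following will hold.
\begin{enumerate}[(i)]
\item $P$ is a longest path of $G-A$, and it ends outside $X$.
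\item At most $2|X|$ vertices of $N(X)$ are inactive.
\end{enumerate}
Start with $X=A=\emptyset$ and any longest path $P$ of $G$. We perform $m$ rounds, each consisting of two steps.

\smallskip
\emph{Step 1. Add the last vertex $x$ of $P$ to $X$.} Consider a vertex $v$ that now enters $N(X)$. It is adjacent to $x$ and is not in $A$, so it lies on $P$ by (i), and is a pivot by (a). It has no neighbor in the old set $X$, so $v^+$ is not in that set. Hence $v$ is active unless $v^+=x$. Likewise, a previously active vertex becomes inactive only if its successor is $x$. So the number of inactive vertices grows by at most one.

\smallskip
\emph{Step 2. Replace $P$ by $P^v$, where $v$ is the last active vertex on $P$.} The new path ends at $v^+\notin X$, so (i) holds. By (b), all active vertices other than $v$ stay active. Thus the whole round creates at most two inactive vertices, and (ii) holds. If there is no active vertex to choose, then all of $N(X)$ is inactive, so $|N(X)|\leq 2|X|$. In this case we instead put $A=X$ and let $P$ be any longest path of the nonempty graph $G-X$. Again (i) and (ii) hold.

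\smallskip
After the last round $|X|=m$. Let
$$Y=\{v^+ : v \text{ is active}\}\setminus N(A).$$
By (ii) and $|N(A)|\leq 2m$, we have $|Y|\geq |N(X)|-4m$. It remains to bound $|N[Y]|$, and we may assume that $Y\neq\emptyset$.

Each $v^+\in Y$ has no neighbor in $A$ and is the end of $P^v$, a longest path of $G-A$. So all its neighbors lie on $P$. Let $w$ be the first vertex of $P$ adjacent to some vertex $v^+\in Y$, and let $W$ consist of $w$ and all later vertices of $P$. Each vertex of $Y$ is adjacent to its predecessor, so $w$ comes before all of $Y$. Therefore $N[Y]\subseteq W$, and $P^v$ agrees with $P$ as far as $w$. The part of $P^v$ from $w$ to $v^+$ thus has vertex set $W$, and its two ends are adjacent. So either $|W|=2$ or $G$ has a cycle of length $|W|$. In both cases $|N[Y]|\leq|W|\leq n-1$.
\end{proof}

The theorem follows because one of $X$ and $Y$ can always supply a part of the blue graph.

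\begin{proof}[Proof of Theorem~\ref{Main}]
The coloring used for (\ref{Lower}), with $|G|=n$, gives the lower bound. For the upper bound we use induction on $k$, the case $k=1$ being trivial since $K_{m_1,\dots,m_k}$ then has no edges. Note that the hypothesis on $n$ still holds after a term is removed from $m_1,\dots,m_k$.

Let $k\geq 2$, color the edges of a complete graph on $(k-1)(n-1)+m_1$ vertices red and blue, and suppose that the red graph $G$ has no cycle of length at least $n$. Take $X$ and $Y$ from Lemma~\ref{Key} with $m=m_1$.

Suppose that $|Y|\geq m_2$. At least $(k-2)(n-1)+m_1$ vertices lie outside $N[Y]$, so by induction they contain a blue $K_{m_1,m_3,\dots,m_k}$. All their edges to $Y$ are blue, so any $m_2$ vertices of $Y$ complete a blue $K_{m_1,\dots,m_k}$.

Otherwise $|N(X)|\leq m_2-1+4m_1\leq n-1-m_2$. Then at least $(k-2)(n-1)+m_2$ vertices lie outside $N[X]$, so by induction they contain a blue $K_{m_2,\dots,m_k}$. All their edges to $X$ are blue, so $X$ completes a blue $K_{m_1,\dots,m_k}$.
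\end{proof}

\section{Concluding remarks}
The coefficient of $m_k$ in Theorem~\ref{Main} is best possible, as an example from~\cite{PS} shows. Let $n=2m_2-2$ with $m_2\geq 3$, and let the red graph be complete bipartite with sides of sizes $m_1+m_2-1$ and $m_2-2$. It has $n-1+m_1$ vertices and no path on $n$ vertices, and both blue components are smaller than $K_{m_1,m_2}$.

The coefficient of $m_{k-1}$ can be lowered to $3$ at the cost of one more rotation. In the proof of Lemma~\ref{Key}, dispense with $A$ and replace (i) by the requirement that $P$ be longest among the paths of $G$ that end outside $X$. The rounds work as before, except that when no vertex is active we choose any such path. At the end, let $Z$ be the set of successors of active vertices, and let $Y$ consist of the vertices of $Z$ with no neighbor off $P$. The proof that $|N[Y]|\leq n-1$ is unchanged, and we claim that $|Z\setminus Y|\leq m$.

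Indeed, let $z\in Z$ have a neighbor $d$ off $P$. Then $d\in X$ by the maximality of $P$. If $z$ is the last neighbor of $d$ in $Z$, charge $z$ to $d$. Otherwise $d$ has a later neighbor $v^+\in Z$. Here $v\neq z$, since otherwise $d$ could be inserted into $P$, and so $z^+$ still follows $z$ on $P^v$. Appending $d$ to $P^v$ and reversing the part after $z$ gives a path that is longer than $P$ and ends at $z^+$. Hence $z^+\in X\cap V(P)$, and we charge $z$ to $z^+$. No vertex of $X$ is charged twice, which proves the claim.

Consequently $|N(X)|\leq|Y|+3m$. So Theorem~\ref{Main} holds for $n\geq 2m_k+3m_{k-1}$, and Corollary~\ref{Paths} holds for $n\geq \frac52|H|$. This leaves Conjecture~\ref{Conj} open only for bipartite $H$ with $2|H|\leq n<2|H|+\sigma(H)$. That range would be covered if Lemma~\ref{Key} held with $2m$ in place of $4m$, and we do not know whether it does.

\begin{thebibliography}{99}

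\bibitem{ABS} P. Allen, G. Brightwell, and J. Skokan, Ramsey-goodness---and otherwise, \emph{Combinatorica} 33 (2013), 125--160.

\bibitem{BMS} F. Botler, L. Moreira, and J. P. de Souza, Ramsey goodness of paths and unbalanced graphs, arXiv:2410.19942 (2024).

\bibitem{BBDK} S. Brandt, H. Broersma, R. Diestel, and M. Kriesell, Global connectivity and expansion: long cycles and factors in $f$-connected graphs, \emph{Combinatorica} 26 (2006), 17--36.

\bibitem{Bu} S. A. Burr, Ramsey numbers involving graphs with long suspended paths, \emph{J. London Math. Soc.} 24 (1981), 405--413.

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} 7 (1983), 39--51.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, Multipartite graph--sparse graph Ramsey numbers, \emph{Combinatorica} 5 (1985), 311--318.

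\bibitem{HHKL} J. Haslegrave, J. Hyde, J. Kim, and H. Liu, Ramsey numbers of cycles versus general graphs, \emph{Forum Math. Sigma} 11 (2023), e10.

\bibitem{KW} P. Kuang and Y. Wang, An optimal bound for Ramsey goodness of cycles, arXiv:2607.26956 (2026).

\bibitem{PS} A. Pokrovskiy and B. Sudakov, Ramsey goodness of paths, \emph{J. Combin. Theory Ser. B} 122 (2017), 384--390.

\bibitem{PS2} A. Pokrovskiy and B. Sudakov, Ramsey goodness of cycles, \emph{SIAM J. Discrete Math.} 34 (2020), 1884--1908.

\bibitem{Pos} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
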